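\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\title[The local initial-to-final-state problem]{The initial-to-final-state inverse problem with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum particle is prepared in an arbitrarily small open set $\Omega\subset\R^n$ and is observed in the same set at a single later time $T$. We prove that these data determine a time-independent potential in the whole space, up to a constant in $\frac{2\pi}{T}\Z$, in every dimension $n\ge1$. The potential can be any sum of a bounded measurable function with exponential decay and a uniformly analytic function with no decay. More generally, if decay and smoothness are measured by a weight $\omega$, then uniqueness holds if and only if $\int_1^\infty\omega(r)r^{-2}\dd r=\infty$. The earlier theorems of Caro and Ruiz, and of Ca\~nizares, Caro, Parissis and Zacharopoulos, require initial and final states on all of $\R^n$.

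When the potential is known in $\Omega$, it is enough to measure the probability of finding the particle in $\Omega$ at time $T$. The proofs rest on an estimate for the escape of high-energy states. This estimate also shows that a nonzero solution with localized initial state cannot vanish on a set of positive measure at any later time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a quantum Hamiltonian from an experiment that is confined to a small region of space and is read out at a single instant.

Let $n\ge1$ and $T>0$, and let $V$ be a bounded real-valued function on $\R^n$. For $f\in L^2(\R^n)$, the problem
\[
\begin{cases}
i\partial_tu=-\Delta u+Vu&\text{in }(0,T)\times\R^n,\\
u(0,\cdot)=f&\text{in }\R^n
\end{cases}
\]
is solved by $u(t)=e^{-itH}f$, where $H\coloneqq-\Delta+V$. The operator $\U_T\coloneqq e^{-iTH}$ is the \emph{initial-to-final-state map}. Given a nonempty bounded open set $\Omega$, we define the \emph{local initial-to-final-state map} by
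\[
\U_{T,\Omega}:L^2(\Omega)\to L^2(\Omega),\qquad \U_{T,\Omega}f\coloneqq(\U_Tf)|_\Omega .
\]
Functions on $\Omega$ are always extended by zero. We ask whether $\U_{T,\Omega}$ determines $V$ on $\R^n$. Adding a constant in $\frac{2\pi}T\Z$ to $V$ leaves $\U_T$ unchanged, so this ambiguity has to be allowed.

The problem with $\Omega=\R^n$ was introduced by Caro and Ruiz \cite{CR1,CR2}, who proved uniqueness for time-dependent potentials with super-exponential decay. Ca\~nizares, Caro, Parissis and Zacharopoulos treated time-independent potentials, first bounded ones with super-linear decay \cite{CCPZ1} and then integrable ones with critical singularities \cite{CCPZ2}. Stability estimates are proved in \cite{CZ}. In these works the initial state ranges over all of $L^2(\R^n)$, the final state is recorded at every point, and the data are tested against plane waves or complex exponentials with a large parameter. Local data give no direct access to such solutions, and a wave of high frequency leaves $\Omega$ long before the time $T$. We are not aware of an earlier uniqueness theorem for $\U_{T,\Omega}$.

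The answer depends on the behaviour of $V$ at infinity. By a \emph{weight} we mean a concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ such that, for some $\delta>0$, the function $r^{-\delta}\omega(r)$ is positive and nondecreasing on $(0,\infty)$. Put $r_k\coloneqq\omega^{-1}(k)$, with the convention $r_0^0=1$. The class $\V_\omega$ consists of the real potentials $V=V^{\mathrm d}+V^{\mathrm s}$ such that, for some $C,c>0$,
\begin{align}
|V^{\mathrm d}(x)|&\le Ce^{-c\,\omega(|x|)}&&\text{for a.e. }x\in\R^n,\label{eq:decay}\\
\|\nabla^kV^{\mathrm s}\|_{L^\infty}&\le C^{k+1}r_k^k&&\text{for all }k\ge0.\label{eq:smooth}
\end{align}
The first part needs no smoothness, the second needs no decay, and neither has to be small. The weight $\omega(r)=r$ already covers bounded potentials with exponential decay, exponentially localized defects in an analytic periodic medium, and bounded potentials that equal $Z/|x|$ outside a ball. For the last example take $V^{\mathrm s}=2Z\pi^{-1/2}\int_0^1e^{-t^2|x|^2}\dd t$.

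Objects associated with a potential $V_j$ carry the index $j$.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $T>0$, let $\Omega\subset\R^n$ be nonempty, bounded and open, and let $\omega$ be a weight. The implication
\[
\U^1_{T,\Omega}=\U^2_{T,\Omega}\quad\Longrightarrow\quad V_1-V_2\text{ is a constant in }\tfrac{2\pi}T\Z
\]
holds for all $V_1,V_2\in\V_\omega$ if and only if
\begin{equation}\label{eq:div}
\int_1^\infty\frac{\omega(r)}{r^2}\dd r=\infty .
\end{equation}
If \eqref{eq:div} fails, there is a counterexample in which $V_1$ and $V_2$ satisfy \eqref{eq:smooth}. For $n=1$ they can be chosen to satisfy \eqref{eq:decay} as well.
\end{theorem}

For example, for $\omega(r)=r/\log^p(e^{p+1}+r)$ with $p\ge0$, uniqueness holds exactly when $p\le1$.

Theorem~\ref{th:main} does not assume that the potential is known in $\Omega$. If it is known there, the data can be reduced. In part (i) below, only one number is measured for each initial state, namely the probability that the particle is found in $\Omega$. In part (ii), the detector may lie away from the source.

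\begin{theorem}\label{th:less}
Assume \eqref{eq:div}. Let $V_1,V_2\in\V_\omega$ agree on a nonempty bounded open set $\Omega$. Each of the following conditions implies that $V_1=V_2$.
\begin{enumerate}
\item[(i)] $\int_\Omega|\U_T^1f|^2=\int_\Omega|\U_T^2f|^2$ for all $f\in L^2(\Omega)$.
\item[(ii)] The potentials agree on a connected open set $O\supset\Omega$, and there is a set $A\subset O$ of positive measure such that $\U^1_Tf=\U^2_Tf$ on $A$ for all $f\in L^2(\Omega)$.
\end{enumerate}
\end{theorem}

We call $f$ \emph{localized} if $e^{c\,\omega(|x|)}f\in L^2(\R^n)$ for some $c>0$. The following uncertainty principle is a step in the proof.

\begin{theorem}\label{th:uc}
Assume \eqref{eq:div} and let $V\in\V_\omega$. If $f$ is localized and $\U_Tf$ vanishes on a set of positive measure, then $f=0$.
\end{theorem}

For $V=0$ this is a classical property of the Fourier transform, and condition \eqref{eq:div} appears in the work of Ingham \cite{In}. Kenig, Ponce and Vega \cite{KPV} proved a result of this type for decaying time-dependent potentials, with an exponentially decaying initial state and a final state that vanishes on a half-space.

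Our results have two limitations. We do not treat unbounded potentials, and an integrable potential need not satisfy our hypotheses at infinity, so Theorem~\ref{th:main} does not contain the theorem of \cite{CCPZ2}. Also, our counterexamples depend on one variable only. For $n\ge2$ we therefore do not know whether \eqref{eq:div} remains necessary when one requires $V^{\mathrm s}=0$.

\medskip
\noindent\textbf{Outline of the proof.}
A particle that starts in $\Omega$ with momentum of size $\lambda$ can be back there at time $T$ if it is reflected at a distance comparable to $\lambda$. At that distance $V^{\mathrm d}$ has size $e^{-c\,\omega(\lambda)}$. The component of $V^{\mathrm s}$ that oscillates fast enough to reflect the particle is equally small. We prove accordingly that the part of $\U_Tf$ with energy of size $\lambda^2$ is $O(e^{-c\,\omega(\lambda)})$ on bounded sets. Since $V$ is rough and need not decay, we work with a weight in phase space instead of resolvent estimates.

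Next we introduce a second time variable $s$ and use the final state as the initial datum of the wave $v(s)=\cos(s\sqrt H)\,\U_Tf$. The derivatives of $v$ at $s=0$ are obtained by applying powers of $H$, so they can be computed inside $\Omega$. Under \eqref{eq:div}, the escape estimate makes $v$ quasi-analytic in $s$. Hence $v$ is determined in $\Omega$ for all $s$, and so is the spectral measure of $H$. This argument also gives Theorem~\ref{th:uc}, which we use to show that $V_1-V_2$ is constant in $\Omega$. The boundary control method then recovers the potential elsewhere.

For the converse, we parametrize even potentials on the line by a reflection coefficient. At a suitable nonzero potential, the linearization of the data has a finite-dimensional cokernel and an infinite-dimensional kernel. The Borsuk--Ulam theorem then yields two potentials with the same data.

Several ingredients come from earlier work. Recovery from an arbitrary open set is familiar in the fractional Calder\'on problem \cite{GSU}. The idea of applying powers of the operator in the observation set, and then passing to a wave equation, is used in that context in \cite{FGKU}. The escape estimate is a minimal velocity bound in the sense of \cite{HSS}, and exponential weights in phase space are a standard tool for analytic smoothing \cite{MNS}. Lemma~\ref{lem:BC} is an instance of Belishev's method \cite{Be}, based on Tataru's theorem \cite{Ta}; see \cite{HLOS} for interior data on complete manifolds.

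Section~\ref{sec:prelim} contains the preliminary material, and Section~\ref{sec:escape} the escape estimate. In Section~\ref{sec:times} we pass from one time to all times and prove Theorem~\ref{th:uc}. The uniqueness statements are proved in Section~\ref{sec:unique}, and the counterexamples are constructed in Section~\ref{sec:counter}.

\section{Preliminaries: Weights, wave packets and unique continuation}\label{sec:prelim}

Unlabelled norms and inner products are those of $L^2$. The positive constants $C,c$ may change from line to line.

\subsection{Weights}
A weight is increasing and subadditive, and $\omega(r)/r$ is nonincreasing. In particular,
\begin{equation}\label{eq:concave}
\omega(\lambda)\min(1,r/\lambda)\le\omega(r),\qquad r,\lambda>0.
\end{equation}
The sequence $r_k/k$ is nondecreasing and $r_k/k^{1/\delta}$ is nonincreasing. Hence $r_k\gtrsim k$ and $r_{k+1}^{k+1}\le C^{k+1}r_k^k$. For every $a>0$ there are $C,c>0$ such that
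\begin{equation}\label{eq:legendre}
\sup_{\lambda>0}\lambda^ke^{-a\,\omega(\lambda)}\le C^kr_k^k,\qquad
\inf_{k\ge0}\Big(\frac{ar_k}{\lambda}\Big)^k\le Ce^{-c\,\omega(\lambda)} .
\end{equation}
The first bound follows from $\omega(ur_k)\ge ku^\delta$ for $u\ge1$. For the second, take $k=\lfloor\omega(\lambda/(ea))\rfloor$.

Since $\sum_{k\ge1}1/r_k=\int_0^\infty\lfloor\omega(r)\rfloor r^{-2}\dd r$, condition \eqref{eq:div} is equivalent to $\sum1/r_k=\infty$. In that case the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho} applies: if $h\in C^\infty(\R)$ satisfies bounds $|h^{(k)}|\le C^{k+1}r_k^k$ on each compact interval and vanishes to infinite order at a point, then $h=0$.

By a \emph{Gevrey bump} we mean a compactly supported function of Gevrey class $4/3$. Its Fourier transform is $O(e^{-c|\cdot|^{3/4}})$.

\subsection{Wave packets}
For $z=(x,\xi)\in\R^{2n}$ let
\[
G_z(y)\coloneqq\pi^{-n/4}e^{i\xi\cdot y-|y-x|^2/2},\qquad \mathcal Tu(z)\coloneqq(2\pi)^{-n/2}\langle u,G_z\rangle .
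\]
The map $\mathcal T$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$. A bounded operator $B$ acts on $\mathcal Tu$ through the kernel $(2\pi)^{-n}\langle BG_{z'},G_z\rangle$. For a bounded real function $\psi$ on $\R^{2n}$ we write
\[
\|u\|_\psi\coloneqq\|e^\psi\,\mathcal Tu\| .
\]
Translating $u$ translates $|\mathcal Tu|$ in the variable $x$. The free classical flow is $\Phi_t(x,\xi)\coloneqq(x+2t\xi,\xi)$.

\begin{lemma}\label{lem:packets}
Let $\psi$ be bounded and $1$-Lipschitz, and put $\psi^-(x)\coloneqq\inf_\xi\psi(x,\xi)$ and $\psi^+(x)\coloneqq\sup_\xi\psi(x,\xi)$. The following estimates hold with constants independent of $\psi$.
\begin{enumerate}
\item[(a)] $\|e^{\psi^-}u\|\lesssim\|u\|_\psi\lesssim\|e^{\psi^+}u\|$.
\item[(b)] $\|e^{it\Delta}u\|_\psi\lesssim\|u\|_{\psi\circ\Phi_t}$ for $|t|\le1$.
\item[(c)] If $\widehat u=0$ on $\{|\xi|\le2\lambda\}$, then $\|\mathcal Tu\|_{L^2(|\xi|\le\lambda)}\lesssim e^{-\lambda^2/4}\|u\|$.
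\item[(d)] For each $V\in\V_\omega$ there is $\ve_0>0$ such that $\|Vu\|_\psi\lesssim\|u\|_\psi$ whenever
\begin{equation}\label{eq:osc}
|\psi(x,\xi)-\psi(x,\xi')|\le\ve_0\min\{\omega(|x|),\omega(|\xi-\xi'|)\}\quad\text{for all }x,\xi,\xi'.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Plancherel's theorem, with the unitary Fourier transform,
\[
\int|\mathcal Tu(x,\xi)|^2\dd\xi=(G_0^2*|u|^2)(x),\qquad\int|\mathcal Tu(x,\xi)|^2\dd x=(G_0^2*|\widehat u|^2)(\xi).
\]
The first identity gives (a), because $\psi^\pm$ are $1$-Lipschitz. The second gives (c).

Galilean invariance and a Gaussian integration give $|\langle e^{it\Delta}G_{z'},G_z\rangle|\lesssim e^{-c|z-\Phi_tz'|^2}$ for $|t|\le1$. Since $\psi(z)-\psi(\Phi_tz')\le|z-\Phi_tz'|$ and $\Phi_t$ preserves measure, Schur's test proves (b).

For (d), use (a) and $\psi^+-\psi^-\le\ve_0\omega(|x|)$. If $\ve_0$ is small, then
\[
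\|V^{\mathrm d}u\|_\psi\lesssim\|e^{\psi^+}V^{\mathrm d}u\|\lesssim\|e^{\psi^-}u\|\lesssim\|u\|_\psi .
\]
The derivatives of order $k$ of $V^{\mathrm s}(y)e^{-|y-y_0|^2}$ have $L^1$ norm at most $C^{k+1}r_k^k$, uniformly in $y_0$. Integration by parts and \eqref{eq:legendre} therefore give
\[
|\langle V^{\mathrm s}G_{z'},G_z\rangle|\lesssim e^{-|x-x'|^2/4-c\,\omega(|\xi-\xi'|)} .
\]
As $\psi(z)-\psi(z')\le|x-x'|+\ve_0\omega(|\xi-\xi'|)$, Schur's test bounds $V^{\mathrm s}$ when $\ve_0<c$.
\end{proof}

\subsection{Waves and unique continuation}
Let $V$ be bounded and real. The function $\cos(s\sqrt E)$ is entire in $E$ and bounded on the spectrum of $H$, and
\begin{equation}\label{eq:gauss}
e^{-zE}=(4\pi z)^{-1/2}\int_\R e^{-s^2/(4z)}\cos(s\sqrt E)\dd s,\qquad E\in\R,\quad\re z>0 .
\end{equation}
The function $\cos(s\sqrt H)h$ solves $(\partial_s^2+H)v=0$ with Cauchy data $(h,0)$. By finite speed of propagation, it is supported within distance $|s|$ of the support of $h$. We use two known unique continuation theorems.
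\begin{enumerate}
\item[(E)] Let $O\subset\R^N$ be open and connected and let $q\in L^\infty(O)$ be real. If $v\in H^2_{\mathrm{loc}}(O)$ solves $\Delta v=qv$ and vanishes on a set of positive measure, then $v=0$. Indeed, $v$ has a zero of infinite order by \cite{FG}, so \cite{Ar} applies.
\item[(W)] If $h\in L^2(\R^n)$ and $\cos(s\sqrt H)h=0$ on the ball $B(y,\rho)$ for $|s|<r$, then $h=0$ on $B(y,\rho+r)$. This is the global form of Tataru's theorem \cite{Ta} for bounded time-independent potentials, applied after mollification in $s$.
\end{enumerate}

\section{The escape of high-energy states}\label{sec:escape}

The goal of this section is the following estimate, which holds for every weight. For $\phi(E)=\int\kappa(s)e^{isE}\dd s$ we put
\[
\|\phi\|_*\coloneqq\int|\kappa(s)|e^{|s|^{2/3}}\dd s .
\]
This norm is submultiplicative, and it is finite on Gevrey bumps.

\begin{proposition}\label{pr:escape}
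Let $V\in\V_\omega$ and $T>0$, and let $f$ be localized. There are $C,c>0$ such that
\[
\big\|\phi(H/\lambda^2)\,\U_Tf\big\|_{L^2(|x|\le T\lambda/2)}\le Ce^{-c\,\omega(\lambda)}\|\phi\|_*
\]
for all $\lambda\ge1$ and all $\phi$ supported in $[16,100]$.
\end{proposition}

\subsection{A weight in phase space}
For $\lambda\ge1$ and a small $\ve>0$ put $\mu\coloneqq\ve\,\omega(\lambda)$ and
\[
\mathbf e(\xi)\coloneqq\frac{\xi}{\max(|\xi|,\lambda)},\qquad
\rho\coloneqq\frac{\lambda t-x\cdot\mathbf e(\xi)}{\lambda+|x|},\qquad
\psi_t(x,\xi)\coloneqq\mu\min\big(\max(\rho,0),\tfrac12\big).
\]
This function hardly depends on $\xi$ when $|x|\ll\lambda$, which is where the rough part of the potential acts.

\begin{lemma}\label{lem:weight}
Let $\ve_0>0$. If $\ve$ is small enough, then for all $\lambda\ge1$ and $t\in\R$ the function $\psi_t$ is $1$-Lipschitz, satisfies \eqref{eq:osc}, and obeys $0\le\psi_t\le\mu\le\lambda$. Moreover,
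\begin{align}
\psi_t(x,\xi)&\le(\lambda^2|t|)^{1/2}+\ve\,\omega(|x|),\label{eq:size}\\
|\psi_t(x,\xi)-\psi_{t-s}(x-y,\xi)|&\le(\lambda^2|s|+2\lambda|y|)^{1/2},\label{eq:shift}\\
\psi_t(\Phi_{t-s}(x,\xi))&\le\psi_s(x,\xi)\qquad\text{if }s\le t\text{ and }|\xi|\ge\lambda.\label{eq:mono}
\end{align}
\end{lemma}

\begin{proof}
Where $0\le\rho\le1/2$, we have $|\partial_t\rho|\le1$ and $|\nabla_x\rho|\le2/\lambda$. Since $|\mathbf e|\le1$ and $\mathbf e$ is $\lambda^{-1}$-Lipschitz,
\[
|\psi_t(x,\xi)-\psi_t(x,\xi')|\le\mu\min(1,|x|/\lambda)\min(2,|\xi-\xi'|/\lambda).
\]
Together with \eqref{eq:concave} and $\mu\le\ve\,\omega(1)\lambda$, these bounds prove the first assertions. The left-hand sides of \eqref{eq:size} and \eqref{eq:shift} are at most $\mu\min(1,|t|+|x|/\lambda)$ and $\mu\min(1,|s|+2|y|/\lambda)$, respectively. Both estimates follow from \eqref{eq:concave} and $\min(1,a)\le a^{1/2}$.

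Finally, along a free trajectory with $|\xi|\ge\lambda$, at almost every time at which $0\le\rho\le1/2$,
\[
(\lambda+|x|)\frac{\mathrm d\rho}{\mathrm dt}=\lambda-2|\xi|-\rho\,\frac{\mathrm d|x|}{\mathrm dt}\le\lambda-|\xi|\le0 .
\]
This proves \eqref{eq:mono}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:escape}}
Fix $\ve$ so small that Lemma~\ref{lem:weight} holds with the $\ve_0$ of Lemma~\ref{lem:packets}(d), and that $e^{\ve\omega(|x|)}f\in L^2$. We may assume that $\|e^{\ve\omega(|x|)}f\|=\|\phi\|_*=1$ and that $\lambda$ is large. All constants below are independent of $\lambda$ and $\phi$.

Put $\kappa_\lambda(s)\coloneqq\lambda^2\kappa(\lambda^2s)$ and
\[
u(t)\coloneqq\int_{-\infty}^t\kappa_\lambda(s)e^{-i(t-s)H}f\dd s,\qquad N(t)\coloneqq\|u(t)\|_{\psi_t},\qquad t\in\R .
\]
Then $\|u(t)\|\le1$ for all $t$, and $\|u(t)\|\le e^{-\lambda^{4/3}}$ for $t\le-1$. Thus $N\le e^\lambda$ everywhere and $N\le1$ on $(-\infty,-1]$. Also,
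\begin{equation}\label{eq:uT}
\|u(T)-\phi(H/\lambda^2)\U_Tf\|\le e^{-(\lambda^2T)^{2/3}} .
\end{equation}
The function $u$ solves $(i\partial_t+\Delta)u=F$ with $F\coloneqq Vu+i\kappa_\lambda f$. By Lemma~\ref{lem:packets}(a),(d) and \eqref{eq:size},
\begin{equation}\label{eq:F}
\|F(t)\|_{\psi_t}\lesssim N(t)+\sigma(t),\qquad\sigma(t)\coloneqq|\kappa_\lambda(t)|e^{(\lambda^2|t|)^{1/2}},\qquad\int_\R\sigma\lesssim1 .
\end{equation}
We will show that $N(T)\lesssim1$. Let $\chi$ be a Gevrey bump supported in $\{|\xi|\le3\}$ and equal to $1$ on $\{|\xi|\le2\}$. With $D=-i\nabla$, set $P_0\coloneqq\chi(D/\lambda)$ and $P_1\coloneqq\Id-P_0$.

\medskip
\noindent\textbf{Step 1: Low frequencies.}
Here \eqref{eq:mono} is not available, but the equation is elliptic. Let $\phi_1$ be a Gevrey bump supported in $(10,\infty)$ and equal to $1$ on $[16,100]$. Since $u$ is the convolution in time of $\kappa_\lambda$ with a bounded function, we have $\phi_1(i\partial_t/\lambda^2)u=u$. Hence
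\[
P_0u=\lambda^{-2}m(i\partial_t/\lambda^2,D/\lambda)F,\qquad m(\tau,\xi)\coloneqq\frac{\phi_1(\tau)\chi(\xi)}{\tau-|\xi|^2}.
\]
The symbol $m$ is a Gevrey bump. Therefore
\[
P_0u(t,x)=\lambda^{-2}\iint\check m(s,y)F(t-s/\lambda^2,x-y/\lambda)\dd s\dd y,\qquad|\check m(s,y)|\lesssim e^{-|s|^{2/3}-|y|^{2/3}} .
\]
By \eqref{eq:shift}, the translation costs at most the factor $\exp((|s|+2|y|)^{1/2})$ in the weighted norm. It follows that
\begin{equation}\label{eq:low}
\|P_0u(t)\|_{\psi_t}\lesssim\int_\R e^{-\frac12(\lambda^2|t-s|)^{2/3}}\|F(s)\|_{\psi_s}\dd s\lesssim1+\lambda^{-2}\sup_{|s-t|\le1}N(s).
\end{equation}
In the last step we used \eqref{eq:F}, and the bound $N\le e^\lambda$ in the region $|s-t|>1$.

\medskip
\noindent\textbf{Step 2: High frequencies.}
Writing $P_0$ as an average of translations and using \eqref{eq:shift} again, we see that $P_0$ and $P_1$ are uniformly bounded for the norms $\|\cdot\|_{\psi_s}$. Let $0\le t-s\le1$. We apply Lemma~\ref{lem:packets}(b), followed by \eqref{eq:mono} where $|\xi|\ge\lambda$ and by Lemma~\ref{lem:packets}(c) where $|\xi|<\lambda$. This gives
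\[
\|e^{i(t-s)\Delta}P_1h\|_{\psi_t}\lesssim\|P_1h\|_{\psi_s}+e^{\lambda-\lambda^2/4}\|h\|\lesssim\|h\|_{\psi_s}.
\]
By Duhamel's formula and \eqref{eq:F}, for every integer $j$ and $t\in[j,j+1]$,
\begin{equation}\label{eq:high}
\|P_1u(t)\|_{\psi_t}\lesssim1+N(j)+\int_j^tN(s)\dd s .
\end{equation}

\medskip
\noindent\textbf{Step 3: Conclusion.}
Put $N_j\coloneqq\sup_{t\le j}N(t)$. Adding \eqref{eq:low} and \eqref{eq:high} and applying Gronwall's inequality, we find $C_1\ge1$ with
\[
N_{j+1}\le C_1(1+N_j+\lambda^{-2}N_{j+2}),\qquad j\ge-1 .
\]
The number $S\coloneqq\sup_{j\ge-1}(4C_1)^{-j-1}N_j$ is finite, and $N_{-1}\le1$. The last display implies $S\le1+\frac14S+4C_1^2\lambda^{-2}S$. Thus $S\le2$ for large $\lambda$, and $N(T)\lesssim1$.

If $t=T$ and $|x|\le T\lambda/2$, then $\rho\ge T/(2+T)$ for every $\xi$. Hence $\psi_T^-\ge c\,\omega(\lambda)$ on this ball. Lemma~\ref{lem:packets}(a) and \eqref{eq:uT} complete the proof.\qed

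\section{From one time to all times}\label{sec:times}

In this section we assume \eqref{eq:div}, and all potentials belong to $\V_\omega$.

\begin{proposition}\label{pr:wave}
Let $f$ be localized and let $v(s)\coloneqq\cos(s\sqrt H)\,\U_Tf$. Then $v\in C^\infty(\R;L^2_{\mathrm{loc}})$, and for each $R>0$ there is $C$ such that
\begin{equation}\label{eq:qa}
\sup_{|s|\le R}\|\partial_s^kv(s)\|_{L^2(B(0,R))}\le C^{k+1}r_k^k,\qquad k\ge0 .
\end{equation}
The functions $v^{[k]}\coloneqq\partial_s^{2k}v(0)$ belong to $H^2_{\mathrm{loc}}$ and satisfy $v^{[k+1]}=(\Delta-V)v^{[k]}$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be of Gevrey class $4/3$, equal to $1$ on $(-\infty,16]$ and to $0$ on $[25,\infty)$. Put $\phi(E)\coloneqq\vartheta(E/4)-\vartheta(E)$. Then $\U_Tf=\sum_{j\ge-1}u_j$, where $u_{-1}\coloneqq\vartheta(H)\U_Tf$ and $u_j\coloneqq\phi(H/4^j)\U_Tf$ for $j\ge0$. With $\phi_1$ as in the previous proof, we have $E^k\phi=(E\phi_1)^k\phi$, and so $\|E^k\phi\|_*\le C^{k+1}$. Proposition~\ref{pr:escape} gives
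\[
\|H^ku_j\|_{L^2(B(0,2R))}\le C^{k+1}4^{jk}e^{-c\,\omega(2^j)}
\]
for large $j$. For the finitely many remaining $j$, this bound follows from the spectral theorem.

By finite speed of propagation, the same estimate holds on $B(0,R)$, for $|s|\le R$, for
\[
\partial_s^{2k}\cos(s\sqrt H)u_j=\cos(s\sqrt H)(-H)^ku_j .
\]
Odd derivatives vanish at $s=0$, so they are bounded by integrating the next even one. We may therefore differentiate the series for $v$ term by term. The left-hand side of \eqref{eq:qa} is at most
\[
C^{k+1}\sum_{j\ge-1}2^{j(k+1)}e^{-c\,\omega(2^j)}\le C^{k+1}\sup_{\lambda>0}\lambda^{k+2}e^{-c\,\omega(\lambda)}\le C^{k+1}r_k^k,
\]
by \eqref{eq:legendre}. The series $v^{[k]}=\sum_j(-H)^ku_j$ converge in $L^2_{\mathrm{loc}}$. This proves the recursion in the sense of distributions, and elliptic regularity gives $v^{[k]}\in H^2_{\mathrm{loc}}$.
\end{proof}

\begin{lemma}\label{lem:flat}
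Let $f_1,f_2$ be localized, let $h_1,h_2\in L^2$ have compact support, and put $v_j(s)\coloneqq\cos(s\sqrt{H_j})\,\U^j_Tf_j$. If $\langle v_1(s),h_1\rangle-\langle v_2(s),h_2\rangle$ vanishes to infinite order at $s=0$, then
\[
\langle\phi(H_1)f_1,h_1\rangle=\langle\phi(H_2)f_2,h_2\rangle
\]
for every bounded Borel function $\phi$.
\end{lemma}

\begin{proof}
The difference of the two sides is $\int\phi\dd\nu$, where $\nu$ is a finite complex measure on a half-line $[-C,\infty)$. By \eqref{eq:qa} and the Denjoy--Carleman theorem,
\[
\int\cos(s\sqrt E)e^{-iTE}\dd\nu(E)=\langle v_1(s),h_1\rangle-\langle v_2(s),h_2\rangle=0\qquad\text{for all }s\in\R .
\]
By \eqref{eq:gauss}, the Laplace transform of $e^{-iTE}\dd\nu(E)$ vanishes. Hence $\nu=0$.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $A\subset\R^n$ be measurable and let $f_1,f_2$ be localized. If $V_1=V_2$ and $\U_T^1f_1=\U_T^2f_2$ on $A$, then $\phi(H_1)f_1=\phi(H_2)f_2$ on $A$ for every bounded Borel function $\phi$.
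\end{corollary}

\begin{proof}
The first and second derivatives of a function in $H^2_{\mathrm{loc}}$ vanish almost everywhere on its zero set. By induction, the recursion in Proposition~\ref{pr:wave} gives $v_1^{[k]}=v_2^{[k]}$ on $A$ for every $k$. Since $v_1$ and $v_2$ are even in $s$, Lemma~\ref{lem:flat} applies with any $h_1=h_2\in L^2(A)$ of bounded support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uc}]
Suppose that $\U_Tf=0$ on a set $A$ of positive measure. Corollary~\ref{cor:compare}, with $V_1=V_2=V$ and $f_2=0$, gives $\phi(H)f=0$ on $A$ for every bounded $\phi$. We now add a variable, as in \cite{JL}. For $R>0$, the function
\[
\cosh(s\sqrt H)\ind_{(-\infty,R]}(H)f
\]
is annihilated by $\partial_s^2+\Delta-V$ in $\R^{1+n}$ and vanishes on $\R\times A$. By (E) it is zero. Setting $s=0$ and letting $R\to\infty$, we obtain $f=0$.
\end{proof}

\section{The proof of Theorem~\ref{th:main}: uniqueness}\label{sec:unique}

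We first show that local spectral data determine any bounded potential.

\begin{lemma}\label{lem:BC}
Let $V_1,V_2$ be bounded and real, and let $\Omega$ be nonempty and open. If $\phi(H_1)f=\phi(H_2)f$ on $\Omega$ for all $f\in L^2(\Omega)$ and all bounded Borel functions $\phi$, then $V_1=V_2$.
\end{lemma}

\begin{proof}
The rule $J\phi(H_1)f\coloneqq\phi(H_2)f$, for $f\in L^2(\Omega)$, preserves inner products. It thus defines an isometry between the closed spans of these vectors.

Let $B(y,\rho)\subset\Omega$ and $r>0$. The vectors $\cos(s\sqrt{H_j})f$, with $|s|<r$ and $f\in L^2(B(y,\rho))$, belong to $L^2(B(y,\rho+r))$. By (W), their span is dense in that space. Consequently $J$ is unitary on $L^2(\R^n)$, satisfies $JH_1=H_2J$, and commutes with $\ind_{B(y,R)}$ for all $y\in\Omega$ and $R>0$.

It follows that $J$ commutes with multiplication by $e^{it|x-y|^2}e^{-it|x-y'|^2}$ for all $y,y'\in\Omega$ and $t\in\R$, and hence with every $e^{i\xi\cdot x}$. So $J$ is multiplication by a function $m$ with $|m|=1$. Since $J$ preserves $H^2$, we have $m\in H^2_{\mathrm{loc}}$ and
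\[
2\nabla m\cdot\nabla\varphi+\big(\Delta m+(V_1-V_2)m\big)\varphi=0,\qquad\varphi\in C_c^\infty(\R^n).
\]
Choosing $\varphi$ locally equal to $1$, and then to each coordinate function, we get $\nabla m=0$ and $V_1=V_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} when the integral diverges}
Let $M\coloneqq\U^1_{T,\Omega}=\U^2_{T,\Omega}$ and $W\coloneqq V_1-V_2$. For $f,g\in C_c^\infty(\Omega)$, the functions $H_jf$ and $H_jg$ lie in $L^2(\Omega)$. Since $H_j$ commutes with $\U_T^j$,
\[
\langle MH_jf,g\rangle=\langle Mf,H_jg\rangle,\qquad j=1,2 .
\]
Subtracting, we obtain $MW=WM$ on $L^2(\Omega)$. Hence $M$ commutes with the spectral projections of $W$. If $W$ were not constant in $\Omega$, there would be a set $A=\{x\in\Omega:W(x)\le a\}$ such that both $A$ and $\Omega\setminus A$ have positive measure. Then $\U_T^1\ind_A=0$ on $\Omega\setminus A$, contradicting Theorem~\ref{th:uc}. So $W$ equals a constant $\alpha$ in $\Omega$.

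Now let $f\in L^2(\Omega)$. We apply Corollary~\ref{cor:compare} on $\Omega$ to the potentials $V_1$ and $V_2+\alpha$, with initial states $f$ and $e^{iT\alpha}f$. It gives
\[
\phi(H_1)f=e^{iT\alpha}\phi(H_2+\alpha)f\quad\text{on }\Omega
\]
for every bounded $\phi$. The choice $\phi=1$ shows that $e^{iT\alpha}=1$. Lemma~\ref{lem:BC} then yields $V_1=V_2+\alpha$ on $\R^n$.\qed

\subsection{Proof of Theorem~\ref{th:less}}
Assume (i). Fix $g\in L^2(\Omega)$ and put $h_j\coloneqq\ind_\Omega\,\U_T^jg$. By polarization, $\langle\U_T^1f,h_1\rangle=\langle\U_T^2f,h_2\rangle$ for all $f\in L^2(\Omega)$. If $f\in C_c^\infty(\Omega)$ and $s$ is small, then $\cos(s\sqrt{H_1})f$ and $\cos(s\sqrt{H_2})f$ are supported in $\Omega$ and coincide. Hence
\[
\langle\cos(s\sqrt{H_1})\U_T^1f,h_1\rangle=\langle\cos(s\sqrt{H_2})\U_T^2f,h_2\rangle
\]
near $s=0$. Lemma~\ref{lem:flat} with $\phi=1$ gives $\langle f,h_1\rangle=\langle f,h_2\rangle$. Thus $\U^1_{T,\Omega}=\U^2_{T,\Omega}$. By what was just proved, $V_1-V_2$ is constant, and it vanishes in $\Omega$.

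Assume (ii). Let $f\in L^2(\Omega)$, and let $z\in\R$ lie below both spectra. The function $(H_1-z)^{-1}f-(H_2-z)^{-1}f$ is annihilated by $-\Delta+V_1-z$ in $O$. It vanishes on $A$ by Corollary~\ref{cor:compare}, and hence on $O$ by (E). These resolvents determine the spectral measures, so Lemma~\ref{lem:BC} applies.\qed

\section{The proof of Theorem~\ref{th:main}: non-uniqueness}\label{sec:counter}

We now assume that $\sum1/r_k<\infty$. It suffices to treat $n=1$ and $\Omega=(-a,a)$ with $a$ arbitrary. Indeed, for a potential depending only on $x_1$, the evolution is the tensor product of the one-dimensional evolution and a free one. Equality of the local maps on $(-a,a)$ then gives equality on $(-a,a)\times\R^{n-1}$.

In this section we write $\widetilde u(k)\coloneqq\int_\R u(s)e^{iks}\dd s$, and a function of $k$ also denotes the corresponding Fourier multiplier. Put
\[
d\coloneqq4a+4,\qquad U\coloneqq e^{iT\partial_s^2},\qquad\mathsf Ru(s)\coloneqq u(-s),\qquad\tau u(s)\coloneqq u(s-d),\qquad\E\coloneqq(\Id+\mathsf R)U,
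\]
and
\[
\beta(k)\coloneqq\prod_{j\ge1}\Big(1-\frac{ik}{r_j}\Big)^{-1},\qquad w\coloneqq|\beta|^{-1},\qquad M_m\coloneqq r_1\cdots r_m\le r_m^m .
\]
The function $\beta$ is the transform of the convolution of all the probability densities $r_je^{-r_js}\ind_{s>0}$. This convolution is supported in $[0,\infty)$ and has a finite exponential moment. The logarithmic derivative $\beta'/\beta=\sum_j i/(r_j-ik)$ is bounded and tends to zero at infinity. Moreover,
\begin{equation}\label{eq:beta}
|k|^m|\beta(k)|\le M_m,\qquad w(k+l)\le e^{C_0\omega(|l|)}w(k),\qquad C_0\coloneqq3/\delta .
\end{equation}
The first bound is immediate. For the second, note that $w$ is even and that, for $k>0$,
\[
0\le(\log w)'(k)=\sum_j\frac{k}{r_j^2+k^2}\le\frac{\omega(k)}k+2k\int_k^\infty\frac{\omega(r)}{r^3}\dd r\le\frac{3\omega(k)}k .
\]
The right-hand side is nonincreasing, and its integral over $(0,|l|)$ is at most $C_0\omega(|l|)$.

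\subsection{A family of even potentials}
Let $F(p)\coloneqq\frac12\big(\sqrt{1+4p^2}-1\big)=p^2+O(p^4)$. The next lemma is an application of the classical Marchenko equation \cite{Ma}.

\begin{lemma}\label{lem:marchenko}
Let $b\in L^2$ be real and supported in $[d,\infty)$, with $|\widetilde b|\le\frac1{10}|\beta|$. Let $b^\sharp$ be the function with transform $F(\widetilde b)$. There is an even real potential $V_b$, vanishing on $(-d/2,d/2)$ and satisfying \eqref{eq:smooth}, for which the kernel of $\U_T-U$ is
\begin{equation}\label{eq:kernel}
\E b(x+y)+\E b^\sharp(x-y),\qquad|x|,|y|<d/2 .
\end{equation}
The map $b\mapsto V_b$ is injective. If in addition $\int|b|e^{c\,\omega}\le\frac1{10}$ for some $c>0$, then $V_b$ satisfies \eqref{eq:decay}.
\end{lemma}

\begin{proof}
\textbf{Step 1: Construction.}
Put $L\coloneqq F(\widetilde b)/\widetilde b$, which is an odd power series in $\widetilde b$ with real coefficients. Then $|L|\le\frac15|\beta|$, and $L=\widetilde\ell$ for a smooth real function $\ell$ supported in $[d,\infty)$. We have
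\begin{equation}\label{eq:L}
\widetilde b=\frac L{1-L^2},\qquad F(\widetilde b)=\frac{L^2}{1-L^2}.
\end{equation}
On $L^2(0,\infty)$ let $\Gamma_x$ be the operator with kernel $\ell(2x-s-s')$, and let $\ell_x\coloneqq\ell(2x-\cdot)$. By \eqref{eq:beta},
\[
\|\partial_x^m\Gamma_x\|\le\tfrac152^mM_m,\qquad\|\partial_x^m\ell_x\|+\|\ell^{(m)}\|_{L^\infty}\le C^{m+1}r_m^m .
\]
In particular $\Id+\Gamma_x$ is invertible. Hence the equation
\begin{equation}\label{eq:GLM}
K(x,y)+\ell(x+y)+\int_{-\infty}^xK(x,t)\ell(t+y)\dd t=0,\qquad y\le x,
\end{equation}
has a unique solution $K(x,\cdot)\in L^2(-\infty,x)$, whose norm is bounded in $x$. This solution is smooth and real, and it vanishes for $x+y<d$. Define
\[
q(x)\coloneqq2\frac{\mathrm d}{\mathrm dx}K(x,x)=2\frac{\mathrm d}{\mathrm dx}\Big(\langle(\Id+\Gamma_x)^{-1}\ell_x,\ell_x\rangle-\ell(2x)\Big),\qquad V_b(x)\coloneqq q(x)+q(-x).
\]
Note that $q=0$ for $x<d/2$. Since $r_j/j$ is nondecreasing, the numbers $M_m/m!$ are supermultiplicative. The Leibniz rule therefore gives $\|\partial_x^m(\Gamma_x^j)\|\le5^{-j}2^m2^{m+j}M_m$. Summing the Neumann series, we see that $V_b$ satisfies \eqref{eq:smooth}.

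\medskip
\noindent\textbf{Step 2: The kernel.}
Applying $\partial_x^2-\partial_y^2$ to \eqref{eq:GLM} shows that $K_{xx}-K_{yy}-q(x)K$ solves the homogeneous equation, so it vanishes. Consequently
\[
\varphi(x,k)\coloneqq e^{-ikx}+\int_{-\infty}^xK(x,y)e^{-iky}\dd y
\]
solves $-\varphi''+q\varphi=k^2\varphi$. For $\im k\ge0$, equation \eqref{eq:GLM} gives
\begin{equation}\label{eq:weyl}
\Psi(x,k)\coloneqq\varphi(x,-k)+L(k)\varphi(x,k)=e^{ikx}+\int_x^\infty K_1(x,y)e^{iky}\dd y,
\end{equation}
where $K_1(x,y)\coloneqq\ell(x+y)+\int_{-\infty}^xK(x,t)\ell(t+y)\dd t$ is bounded in $L^2(\mathrm dy)$ uniformly in $x$. Thus, for $\im k>0$, $\Psi$ is the solution that decays at $+\infty$. It equals $e^{ikx}+Le^{-ikx}$ for $x<d/2$. In particular $V_b$ determines $L$, and hence $b$.

Let $k$ be large on the positive imaginary axis. We form the Green function of $V_b$ from $\Psi(x,k)$ and $\Psi(-x,k)$. By \eqref{eq:L}, for $|x|,|y|<d/2$,
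\[
(H-k^2)^{-1}(x,y)=\frac i{2k}\Big(e^{ik|x-y|}+2\widetilde b(k)\cos k(x+y)+2F(\widetilde b(k))\cos k(x-y)\Big).
\]
Now $\int_0^\infty e^{iks}\cos(s\sqrt H)\dd s=-ik(H-k^2)^{-1}$. So for $s>0$, the kernel of $\cos(s\sqrt H)$ differs from the free one by
\[
\tfrac12\sum_\pm\big[b(s\pm(x+y))+b^\sharp(s\pm(x-y))\big].
\]
Inserting this in \eqref{eq:gauss} and letting $z\to iT$ proves \eqref{eq:kernel}.

\medskip
\noindent\textbf{Step 3: Decay.}
Under the additional hypothesis, $\ell$ has norm at most $1/5$ in the convolution algebra $\mathcal B\coloneqq L^1(e^{c\,\omega(|s|)}\dd s)$. Hence $\log(1-|L|^2)$ is the transform of a real even function in $\mathcal B\cap L^2$. Let $\theta$ be the restriction of that function to $s>0$, and put $t\coloneqq\exp\widetilde\theta$. Then $t\bar t=1-|L|^2$ on $\R$. Also, $t^{\pm1}$ are bounded and belong to $1+\mathcal H$, where $\mathcal H$ is the Hardy space of transforms of functions in $L^2(0,\infty)$. We can write
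\[
R\coloneqq-\bar Lt/\bar t=\int\varrho(s)e^{-iks}\dd s,\qquad\varrho\in\mathcal B\cap L^\infty .
\]
The functions $e^{ikx}\varphi$ and $\nu\coloneqq e^{-ikx}\Psi/t$ belong to $1+\mathcal H$. For real $k$, formula \eqref{eq:weyl} and its conjugate give
\[
\bar\nu+Re^{2ikx}\nu=te^{ikx}\varphi .
\]
Subtract $1$ and project onto $\mathcal H^\perp$. Since $|R|\le1/5$, we obtain, for $x>0$,
\[
\|\nu(x,\cdot)-1\|\lesssim\|\varrho\|_{L^2(2x,\infty)}\lesssim e^{-c\,\omega(x)/2}.
\]
Thus $g(x)\coloneqq\nu(x,i)=1+O(e^{-c\,\omega(x)/2})$. This function solves $g''-2g'=qg$, so its first three derivatives are bounded on $(0,\infty)$. Interpolation on unit intervals shows that $g'$ and $g''$ are $O(e^{-c'\omega(x)})$ for some $c'>0$. The same then holds for $q$.
\end{proof}

It remains to find two different functions $b$ with the same restrictions of $\E b$ and $\E b^\sharp$ to $I\coloneqq(-2a,2a)$.

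\subsection{Cutoffs and compact operators}
For $0\le j\le3$ let $X_j\coloneqq\{u:w^j\widetilde u\in L^2\}$, regarded as a real Hilbert space. Let $Y_j$ be the space of restrictions to $I$ of the even elements of $X_j$, with the quotient norm.

Fix an even probability density $\gamma$, supported in $[-\frac12,\frac12]$, such that $\widetilde\gamma$ and its derivative are $O(e^{-(3C_0+1)\omega(|k|)})$. To obtain it, convolve the uniform densities on $[-e/r_j,e/r_j]$ for $j\ge j_0$. The transform of the result is $O(e^{-\omega(|k|)})$, so a fixed convolution power will do if $j_0$ is large.

A \emph{cutoff} is a function $\ind_A*\gamma$, where $A$ is a bounded interval or a half-line. We write $\equiv$ for equality modulo compact operators.

\begin{lemma}\label{lem:compact}
Cutoffs are bounded multipliers on each $X_j$, and the isomorphism $\beta:X_2\to X_3$ commutes with them modulo compact operators. If $\zeta_1,\zeta_2$ are compactly supported cutoffs and $\eta$ is any cutoff, then
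\[
\zeta_1U^l\zeta_2\quad(l\in\Z\setminus\{0\})\qquad\text{and}\qquad[\zeta_1,U\eta U^{-1}]
\]
are compact on each $X_j$.
\end{lemma}

\begin{proof}
Let $m$ be $w^j$ or $\beta w$. On the Fourier side, $m\eta m^{-1}-\eta$ has the kernel
\[
(2\pi)^{-1}\widetilde\eta(k-l)\big(m(k)/m(l)-1\big).
\]
The last factor removes the possible singularity of $\widetilde\eta$ at the origin. By \eqref{eq:beta} and the boundedness of $m'/m$, the kernel is $O(e^{-\omega(|k-l|)})$. Since $m'/m\to0$ at infinity, the kernel tends to zero as $|k|\to\infty$, uniformly for bounded $k-l$. Its part with $|k|\le k_0$ is Hilbert--Schmidt, and by Schur's test the rest has small norm for large $k_0$. Hence $m\eta m^{-1}\equiv\eta$ on $L^2$. This proves the first assertion.

As $w$ commutes with $U$, it now suffices to prove the second assertion on $L^2$. The kernel of $\zeta_1U^l\zeta_2$ is bounded and compactly supported. Next,
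\[
U\eta U^{-1}=e^{is^2/(4T)}\eta(-2TD)e^{-is^2/(4T)} .
\]
Since $\eta'\in C_c^\infty$, the kernel of the commutator is bounded by
\[
\frac{|\zeta_1(s)-\zeta_1(s')|}{|s-s'|}\,\frac{C}{1+|s-s'|^2},
\]
which is square integrable.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} when the integral converges}
Let $\eta$ be a cutoff supported in $[d,\infty)$ and equal to $1$ near $+\infty$. Let $\chi$ be an even cutoff supported in $(-d/2,d/2)$ and equal to $1$ on $I$. Let $\chi_1$ be a compactly supported cutoff equal to $1$ on $[-3d,3d]$.

\medskip
\noindent\textbf{Step 1: The nonlinear map.}
For a small $\ve>0$ define $b_0$ by $\widetilde b_0=\ve e^{ikd}\beta$. Set
\[
Z\coloneqq\{h\in X_2:\ h=0\text{ outside }[-2d,2d]\},\qquad Qh\coloneqq2\eta\re(U^{-1}h),\qquad b_h\coloneqq b_0+Qh .
\]
The functions $b_h$ are real and supported in $[d,\infty)$.

The map $Q$ is injective on $Z$. Indeed, if $Qh=0$, then the real-analytic function $\re(U^{-1}h)$ vanishes identically. So $h=-U^2\bar h$ is both real-analytic and compactly supported, and $h=0$.

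We claim that, for some $c>0$,
\begin{equation}\label{eq:Q}
\|Qh\|_{X_2}+\|w\,\widetilde{Qh}\|_{L^\infty}+\int|Qh|e^{c\,\omega}\lesssim\|h\|_{X_2},\qquad h\in Z .
\end{equation}
The first term is bounded by Lemma~\ref{lem:compact}. By \eqref{eq:beta}, the functions $h'$ and $sh=(s\chi_1)h$ are bounded in $X_1$ by $C\|h\|_{X_2}$. The same then holds for $sU^{-1}h=U^{-1}(s-2TD)h$, and for $sQh$. Thus $w\,\widetilde{Qh}$ is bounded in $H^1(\R)\subset L^\infty$. For the last term, the explicit kernel of $U^{-1}$ expresses $|U^{-1}h|$ as a dilate of the modulus of the transform of $e^{-is^2/(4T)}h$. The $m$th derivative of this function has $L^1$ norm at most $C^{m+1}r_m^m\|h\|_{X_2}$, so \eqref{eq:legendre} applies.

We may therefore fix $\ve$ so that $b_h$ satisfies all the hypotheses of Lemma~\ref{lem:marchenko}, including the last one, for $h$ near $0$. For such $h$ define
\[
\mathcal D(h)\coloneqq\big(\E(b_h-b_0)|_I,\ \E(b_h^\sharp-b_0^\sharp)|_I\big).
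\]
With $p\coloneqq\widetilde{Qh}$, we have $F(\widetilde b_0+p)-F(\widetilde b_0)=F'(\widetilde b_0)p+p^2F_2(\widetilde b_0,p)$, where $F_2$ is analytic. Here $|F'(\widetilde b_0)|\lesssim|\beta|$ and $\|w^3p^2\|\le\|wp\|_{L^\infty}\|w^2p\|$. By \eqref{eq:Q}, $\mathcal D$ is a smooth map from a neighbourhood of $0$ in $Z$ to $Y_2\times Y_3$.

\medskip
\noindent\textbf{Step 2: The derivative.}
We have $F'(\widetilde b_0)=2\ve e^{ikd}\beta+O(|\beta|^3)$. The remainder contributes a compact operator, because the product of $\chi$ and a Fourier multiplier vanishing at infinity is compact. Hence
\[
\mathcal D'(0)h\equiv\big(\chi\E Qh|_I,\ 2\ve\,\chi\E\beta\tau Qh|_I\big).
\]
Put $\Pi\coloneqq U\eta U^{-1}$, so that $UQh=\Pi h+\Pi U^2\bar h$. For $h\in X_j$ supported in a fixed bounded interval, Lemma~\ref{lem:compact} gives
\[
\chi\E Qh\equiv(\Id+\mathsf R)\Pi\chi h .
\]
Since $\eta-\tau\eta$ is a compactly supported cutoff, the same lemma gives $\beta\tau Qh\equiv Q\chi_1\beta\tau h$ as operators from $Z$ to $X_3$. Therefore
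\begin{equation}\label{eq:derivative}
\mathcal D'(0)h\equiv\big((\Id+\mathsf R)\Pi\chi h|_I,\ 2\ve(\Id+\mathsf R)\Pi\beta\chi\tau h|_I\big).
\end{equation}
The function $1-\eta-\mathsf R\eta$ is also a compactly supported cutoff. So, for even $g\in X_j$,
\begin{equation}\label{eq:even}
(\Id+\mathsf R)\Pi\chi^2g=U\big(\eta(s)+\eta(-s)\big)U^{-1}\chi^2g\equiv\chi^2g .
\end{equation}

Represent an element of $Y_2\times Y_3$ by its pair of even extensions $(g_1,g_2)\in X_2\times X_3$ of least norm, and put
\[
h\coloneqq\chi g_1+(2\ve)^{-1}\tau^{-1}(\chi\beta^{-1}g_2)\in Z .
\]
Then $\chi h=\chi^2g_1$ and $2\ve\beta\chi\tau h=\beta\chi^2\beta^{-1}g_2\equiv\chi^2g_2$. By \eqref{eq:derivative} and \eqref{eq:even}, this defines a right inverse of $\mathcal D'(0)$ modulo compact operators. Thus the range of $\mathcal D'(0)$ is closed and has finite codimension $N$.

On the other hand, \eqref{eq:derivative} shows that $\mathcal D'(0)$ is compact on the closed subspace of those $h\in Z$ that are supported in $[d,2d]$. This subspace contains a continuum of translates of $\gamma$, so it has infinite dimension. Hence $\mathcal D'(0)$ is not Fredholm, and its kernel is infinite-dimensional.

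\medskip
\noindent\textbf{Step 3: Conclusion.}
Let $P$ be the orthogonal projection onto the range of $\mathcal D'(0)$. By the implicit function theorem, the zero set of $P\mathcal D$ near the origin is an infinite-dimensional manifold. It contains an embedded $N$-sphere, which $\mathcal D$ maps continuously into the $N$-dimensional space $\ker P$. The Borsuk--Ulam theorem gives $h_1\neq h_2$ with $\mathcal D(h_1)=\mathcal D(h_2)$.

Let $V_1,V_2$ be the potentials that Lemma~\ref{lem:marchenko} associates with $b_{h_1}$ and $b_{h_2}$. They satisfy \eqref{eq:decay} and \eqref{eq:smooth}. They are distinct and both vanish near the origin, so their difference is not constant. By \eqref{eq:kernel}, their local initial-to-final-state maps on $(-a,a)$ coincide. This completes the proof of Theorem~\ref{th:main}.\qed

\end{document}
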